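\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,amsmath,amsthm,amssymb,parskip,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\oa}{\overline{a}}

\title{A short proof of linear spread for an infection\\ in a two-speed population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

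\maketitle

\begin{abstract}
Dauvergne and Sly proved that an infection carried by a Poisson cloud of random walks on $\Z^d$ fills a linearly growing ball, even if infection changes a particle's jump rate. We give a short, self-contained proof that treats all dimensions at once. It follows a single number, the distance from a target site to the nearest infected particle, and controls it with a supermartingale. No block construction or competing growth model is needed.
\end{abstract}

\section{Introduction}

In the SI process on $\Z^d$, the sites initially hold independent Poisson numbers of \textbf{susceptible} particles, with mean $\mu$, and one extra \textbf{infected} particle sits at the origin. Particles move as continuous-time simple random walks, with jump rate $D_S$ while susceptible and $D_I$ once infected. Infection is permanent, and passes instantly between particles that share a site. Write $\bS_t$ and $\bI_t$ for the susceptible and infected populations at time $t$, and $\oa(t)$ for the location of particle $a$. Our purpose is to give a simple proof of the following result of Dauvergne and Sly~\cite[Theorem 1.1]{DS}.

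\begin{theorem}\label{thm:main}
Let $d\ge 1$ and $\mu,D_I,D_S>0$. There is a deterministic constant $\gamma=\gamma(\mu,D_I,D_S,d)>0$ such that almost surely, for all sufficiently large $t$,
\[
\inf_{a\in \bS_t}|\oa(t)|\ge \gamma t .
\]
\end{theorem}

The case $D_I=D_S$ is due to Kesten and Sidoravicius~\cite{KS}, who also proved a linear upper bound on the spread for arbitrary rates. With equal rates the particle cloud stays in equilibrium whatever the infection does. With unequal rates the infection reshapes the cloud, and the difficulty is to show that it keeps finding enough particles to carry it forward.

\subsection{Proof Sketch}

Fix a target $x$, and let $r(t)$ be the distance from $x$ to the nearest infected particle. Given the history of the infected particles, the susceptible ones form a Poisson process of paths that have avoided them. Suppose that $r$, read backwards from the present, grows a little faster than a random walk does, up to an error of order $\ell$. Then a typical path which is now a few multiples of $\ell$ ahead of the infection has always been ahead of it. Many such paths are therefore present. With high probability one of them soon meets the leading infected particle and then returns, reducing $r$ by $3\ell$.

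We repeat this trial. After a success the error can be halved, and after a failure it is enough to quadruple it. Failures are rare, so $\log\ell$ drifts strongly towards a fixed minimal value, at which each success gains a fixed distance in bounded time. An explicit supermartingale turns this into a linear bound on the time needed to come close to $x$.

The bound holds from every starting time. Consequently the infection passes between well-separated targets much faster than any single particle can, and different targets are first approached by different particles. This provides enough infected particles to catch all the susceptible ones left behind.

\subsection{Prior work}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in~\cite{DS}. For $d\ge2$ it rebuilds the process from independent Poisson processes attached to blocks, and compares the blocks with the competing growth model of Sidoravicius and Stauffer~\cite{SS}. It then proves a multiscale encapsulation theorem for that model, and couples several block sizes to make $\gamma$ deterministic. A separate argument covers $d=1$. That machinery also applies to models with recovery~\cite{DS2,Br}, about which we make no claim.

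Several of our ingredients come from earlier papers. The closest precedent is the one-dimensional argument in~\cite[Section 4]{DS}, which bounds the Poisson intensity ahead of the front and responds to slow progress by trying a larger scale. Before that, Sly~\cite{Sly} compared the past of a front with a barely superdiffusive curve in multi-particle diffusion limited aggregation. He also used one coordinate of the front to bound the diameter in higher dimensions. Aiming at a fixed target goes back to~\cite{KS}. From~\cite[Section 3]{DS} we take the description of infection as a time change, the use of a path that meets an infected particle and then travels onward, and the use of an occupation time estimate to infect the remaining particles.

What we add is the halving and quadrupling rule for the distance to a target, the supermartingale that analyzes it, and the count of distinct first arrivals. Together these replace the higher-dimensional machinery.

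\subsection{Outline of the paper}

Section~\ref{S:prelim} states the Poisson property and proves two random walk estimates. Section~\ref{S:linear} proves Theorem~\ref{thm:main}. The routine verification of the Poisson property is postponed to Section~\ref{S:poisson}. We use only standard facts about random walks, martingales and Poisson processes, and no result from the papers discussed above.

\section{Poisson paths and random walks}\label{S:prelim}

Rescale time so that $D_S=1$, and put $\beta=D_I$ and $\theta=1\wedge\beta$. The choice of norm affects only $\gamma$, so we let $|\cdot|$ be the $\ell^\infty$ norm and write $D(x,r)=\{y\in\Z^d:|y-x|\le r\}$. The positive constants $c,C$ may change from line to line and depend only on $\mu,\beta,d$.

\subsection{A Poisson description of the SI process}

Let $\sW_y$ be the law of a right-continuous rate-$1$ simple random walk from $y$, and let $W$ denote a walk with law $\sW_0$. Put $\nu=\mu\sum_y\sW_y$. By reversibility, for fixed $t$ and $y$ the set of paths with $w(t)=y$ has $\nu$-measure $\mu$. Conditionally on this set, the future of the path and its reversed past are independent random walks from $y$.

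Let $\sP$ be a Poisson process of paths with intensity $\nu$. Let $a_0$ be an independent path with law $\sW_0$, representing the initially infected particle. We identify particles with paths in $\sP\cup\{a_0\}$. A particle $a$ with infection time $\iota_a$ has position
\begin{equation}\label{E:clock}
\oa(t)=\begin{cases}a(t),& t\le\iota_a,\\ a\big(\iota_a+\beta(t-\iota_a)\big),& t>\iota_a.\end{cases}
\end{equation}
Since holding times are memoryless, this realizes the SI process.

The \emph{history} at time $t$ consists of the infection times of the particles in $\bI_t$ and their positions during $[0,t]$. Let $\cF_t$ be the $\sigma$-algebra it generates. All stopping times refer to this filtration. A path of $\sP$ belongs to $\bS_t$ exactly when it lies in
\[
U_t=\{w:\ w(s)\ne\oa(s)\text{ for all }s\le t\text{ and }a\in\bI_s\}.
\]

\begin{proposition}\label{P:poisson}
Almost surely $\bI_t$ is finite for all $t$. If $\tau$ is a bounded stopping time, then conditionally on $\cF_\tau$:
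\begin{enumerate}[label=(\roman*),nosep]
\item the particles of $\bI_\tau$ continue as independent rate-$\beta$ random walks;
\item $\bS_\tau$ is a Poisson process of paths with intensity $\nu|_{U_\tau}$, independent of the walks in (i).
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{S:poisson}.

\subsection{Preliminary lemmas}

The kernel $p_s(y)=\P[W_s=y]$ satisfies the standard bounds
\begin{equation}\label{E:gauss}
\begin{aligned}
p_s(y)&\le Cs^{-1/2}&&\text{for }s>0,\\
p_s(y)&\ge cs^{-d/2}e^{-C|y|^2/s}&&\text{for }s\ge 1\vee d|y|;
\end{aligned}
\end{equation}
see, for example,~\cite{Del}. The first is the one-dimensional bound applied to a single coordinate. Define
\[
h(s)=\epsilon\sqrt{s\log(1+s)}.
\]
By \eqref{E:gauss}, we can fix $\epsilon=\epsilon(\beta,d)>0$ so small that for all large $T$,
\begin{equation}\label{E:kernel}
p_s(y)\ge T^{-d/2-1/8}\qquad\text{whenever }\ \theta T/4\le s\le T\ \text{ and }\ |y|\le 6h(T).
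\end{equation}
On the other hand, the law of the iterated logarithm gives
\begin{equation}\label{E:lil}
\sup_{s\ge0}\big(|W_s|-h(s)\big)<\infty\quad\text{almost surely.}
\end{equation}
Thus a typical walk stays below $h$, yet moving a distance $6h(T)$ costs only a small power of $T$. The function $h$ is increasing, and it is subadditive because $h(s)/s$ is decreasing.

\begin{lemma}\label{L:hit}
Let $T$ be large and let $Y:[0,T]\to\Z^d$ be a deterministic right-continuous step function. Let $y_1,\dots,y_n$ be sites, not necessarily distinct. Suppose that for every $s\le T$, at least $T^{d/2-1/8}$ of the $y_i$ lie in $D(Y(s),6h(T))$. Then
\[
\sum_{i=1}^n\P\big[y_i+W_s=Y(s)\text{ for some }s\le\theta T/2\big]\ge cT^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $q_i$ be the $i$th probability. The strong Markov property at the first meeting and the upper bound in \eqref{E:gauss} give
\[
\int_0^{\theta T/2}p_s(Y(s)-y_i)\,ds\le q_i\int_0^TCs^{-1/2}\,ds\le C\sqrt T\,q_i .
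\]
By \eqref{E:kernel}, $\sum_ip_s(Y(s)-y_i)\ge T^{-1/4}$ for $s\in[\theta T/4,\theta T/2]$. So the left sides sum to at least $\theta T^{3/4}/4$.
\end{proof}

The next lemma says that individual particles move diffusively, regardless of when they are infected.

\begin{lemma}\label{L:diffusive}
There is a constant $A$ such that for all large $N\in\N$, the following event $\cG_N$ has probability at least $1-N^{-2}$: every particle $a$ that visits $D(0,2N)$ by time $N^2$ satisfies
\begin{equation}\label{E:diffusive}
|\oa(t)-\oa(s)|\le A\sqrt{(t-s+\log N)\log N}\qquad\text{for all }0\le s\le t\le N^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $k=2d+20$. Each coordinate of $W_u$ has moment generating function at most $e^{\lambda^2u}$ for $|\lambda|\le1$. Doob's inequality with $\lambda=\pm\sqrt{(\log N)/u}$ gives
\[
\P\Big[\sup_{s\le u}|W_s|>k\sqrt{u\log N}\Big]\le 2dN^{1-k}\qquad\text{for }u\ge\log N .
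\]
Call a path $w$ \emph{wild} if there are integers $0\le i<j\le N^3$ with $j-i\ge\log N$ and $\sup_{s\in[i,j]}|w(s)-w(i)|>k\sqrt{(j-i)\log N}$. A union bound gives $\P[W\text{ is wild}]\le CN^{7-k}$.

Let $R$ be the number of sites visited by $W$ up to time $N^3$, so that $\E R^2\le CN^6$. Summing over starting points and using Cauchy--Schwarz, the expected number of wild paths of $\sP$ that visit $D(0,2N)$ by time $N^3$ is at most
\[
\mu\,|D(0,2N)|\;\E[R;\,W\text{ is wild}]\le CN^{d+3+(7-k)/2}\le CN^{-3}.
\]
So with probability at least $1-N^{-2}$ there is no such path, and $a_0$ is not wild. By \eqref{E:clock}, during $[s,t]\subset[0,N^2]$ a particle traverses a stretch of its path contained in an interval $[i,j]$ as above, with $j-i\le(1\vee\beta)(t-s)+\log N+2$. This gives \eqref{E:diffusive}.
\end{proof}

\section{Linear growth}\label{S:linear}

\subsection{Fresh times}

Fix a target $x\in\Z^d$ and let
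\[
r(t)=r_x(t)=\min_{a\in\bI_t}|\oa(t)-x|.
\]
Particles are infected only at sites that hold an infected particle, so $r$ is a right-continuous, integer-valued step function with jumps $\pm1$. Define $T_\ell$ by $h(T_\ell)=\ell$, and note that $T_\ell/\ell^2\to0$ as $\ell\to\infty$.

\begin{definition}\label{D:fresh}
For $\ell>0$, a time $t$ is \textbf{$\ell$-fresh} if
\[
r(s)\ge r(t)+h(t-s)-2\ell\qquad\text{for all }s\in[0,t].
\]
For $\ell\in\N$, the \textbf{trial} of scale $\ell$ begun at time $t$ ends at
\[
t'=\min\{s\ge t:\ |r(s)-r(t)|=3\ell\ \text{ or }\ s=t+T_\ell\}.
\]
It \textbf{succeeds} if $r(t')=r(t)-3\ell$, and otherwise it \textbf{fails}.
\end{definition}

Freshness becomes weaker as $\ell$ grows, and time $0$ is $\ell$-fresh for every $\ell$.

\begin{lemma}\label{L:fresh}
Suppose that a trial of scale $\ell$ begins at an $\ell$-fresh time $t$ and ends at $t'$. Then $t'$ is $4\ell$-fresh. If the trial succeeds, then $t'$ is $(\ell/2)$-fresh.
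\end{lemma}

\begin{proof}
For $s\le t$, subadditivity gives $h(t-s)\ge h(t'-s)-\ell$. For $s\in[t,t']$, we have $r(s)\ge r(t)-3\ell$ and $h(t'-s)\le\ell$. Using freshness in the first case, we get
\[
r(s)\ge r(t)+h(t'-s)-4\ell\qquad\text{for all }s\in[0,t'].
\]
Now use that $r(t)\ge r(t')-3\ell$ always, and that $r(t)=r(t')+3\ell$ after a success.
\end{proof}

\begin{proposition}\label{P:trial}
For every $\eta>0$, the following holds for all large enough $\ell\in\N$, uniformly in the target $x$ and the bounded stopping time $\tau$. On the event that $\tau$ is $\ell$-fresh and $r(\tau)\ge4\ell$,
\[
\P[\text{the trial of scale $\ell$ begun at $\tau$ fails}\mid\cF_\tau]\le\eta .
\]
\end{proposition}

\begin{proof}
Condition on $\cF_\tau$ and write $T=T_\ell$. Choose an infected particle nearest to $x$, and let $Y(s)$ be its position at time $\tau+s$. Move each coordinate of $Y(0)$ by $4\ell$ towards the corresponding coordinate of $x$, stopping if it gets there. Let $Q$ be the cube of radius $\ell$ around the resulting site. Then
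\[
Q\subset D(x,r(\tau)-3\ell)\cap D(Y(0),5\ell),\qquad |Q|\ge\ell^d\ge T^{d/2}.
\]

\emph{Step 1: $Q$ is well populated.} Suppose that $w(\tau)\in Q$ and that $|w(s)-w(\tau)|\le h(\tau-s)+\ell-1$ for all $s\le\tau$. By freshness,
\[
|w(s)-x|<r(\tau)+h(\tau-s)-2\ell\le r(s)\qquad\text{for all }s\le\tau,
\]
so $w\in U_\tau$. Reversibility and \eqref{E:lil} therefore show that for large $\ell$,
\begin{equation}\label{E:intensity}
\nu\{w\in U_\tau:w(\tau)=y\}\ge\mu/2\qquad\text{for all }y\in Q.
\end{equation}

\emph{Step 2: some path goes from $Q$ to $Y$ and back.} By Doob's inequality, $Y$ stays in $D(Y(0),\ell)$ during $[0,T]$ with probability at least $1-\beta T/\ell^2$. Condition also on a path $Y$ with this property. All of $Q$ is then within distance $6\ell=6h(T)$ of $Y(s)$ for every $s\le T$. Call $w\in U_\tau$ a \emph{courier} if
\[
w(\tau)\in Q,\qquad w(\tau+s)=Y(s)\ \text{ for some }s\le\theta T/2,\qquad w(\tau+\theta T)\in Q .
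\]
Membership of $U_\tau$ depends only on the path up to time $\tau$. So by \eqref{E:intensity} and Lemma~\ref{L:hit}, the paths in $U_\tau$ satisfying the first two conditions have $\nu$-measure at least $cT^{1/4}$. By \eqref{E:kernel} and the strong Markov property at the first meeting, the third condition then has conditional probability at least $|Q|T^{-d/2-1/8}\ge T^{-1/8}$. By Proposition~\ref{P:poisson}, the number of couriers in $\bS_\tau$ is thus Poisson with mean at least $cT^{1/8}$.

\emph{Step 3: a courier forces success.} A courier $w\in\bS_\tau$ is infected by time $\tau+\theta T/2$, either on meeting $Y$ or earlier. It always runs along its path at speed at least $\theta$. Hence, whatever its infection time, it arrives infected at $w(\tau+\theta T)\in Q$ by time $\tau+T$. At that moment $r\le r(\tau)-3\ell$. Meanwhile $Y$ ensures that $r\le r(\tau)+\ell$ throughout $[\tau,\tau+T]$. So the trial succeeds.

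The probability of failure is therefore at most $\beta T/\ell^2+\exp(-cT^{1/8})$, which tends to $0$ as $\ell\to\infty$.
\end{proof}

\subsection{Approaching a target}

For $N\in\N$, define
\[
\rho=N^{1/(10d)},\qquad \tau_x=\inf\{t\ge0:r_x(t)\le\rho\}.
\]

\begin{proposition}\label{P:target}
There is a constant $\kappa$ such that for all large $N$ and each $x\in D(0,N)$, with probability at least $1-N^{-d-2}$ we have
\begin{equation}\label{E:cone}
\tau_x\le s+\kappa\, r_x(s)\qquad\text{for all }s\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $m=\rho^{1/4}$ and $q=40d(d+4)$, so that $m^{q}=N^{d+4}$. Choose $\eta>0$ with
\begin{equation}\label{E:eta}
2^{-q}+\eta4^q\le\tfrac12,\qquad e^{-1/2}+\eta e^{34}\le1 .
\end{equation}
Fix an integer $L\ge2$ such that for all $\ell\ge L$, Proposition~\ref{P:trial} applies and $T_\ell\le\ell^2$. Note that $L$ does not depend on $N$ or $x$.

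Start from $t_0=0$ and $\ell_0=L$. At time $t_j$ begin a trial of scale $\ell_j$, let $t_{j+1}$ be its end, and set
\[
\ell_{j+1}=\begin{cases}(\ell_j/2)\vee L&\text{if the trial succeeds,}\\ 4\ell_j&\text{if it fails.}\end{cases}
\]
The scales lie in $\{L,2L,4L,\dots\}$. Each $t_j$ is a bounded stopping time, and it is $\ell_j$-fresh by Lemma~\ref{L:fresh}. Let
\[
J=\inf\{j:\ \ell_j>m\ \text{ or }\ r(t_j)\le\rho\}.
\]
On $\{j<J\}$ we have $r(t_j)>m^4\ge4\ell_j$, so given $\cF_{t_j}$, trial $j$ fails with probability at most $\eta$.

\emph{Step 1: the scales stay small.} By \eqref{E:eta}, on $\{j<J\}$ we have
\[
\E[\ell_{j+1}^q\mid\cF_{t_j}]\le L^q+\tfrac12\ell_j^q .
\]
By induction, $\E[\ell_j^q;\,j\le J]\le2L^q$ for all $j$. Markov's inequality and a union bound give
\begin{equation}\label{E:scales}
\P[J\le N,\ \ell_J>m]\le2(N+1)L^qm^{-q}\le CN^{-d-3}.
\end{equation}

\emph{Step 2: a supermartingale.} Define
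\[
Z_j=r(t_j)+\frac1L\Big(2\ell_j^2+\sum_{i<j}\ell_i^2\Big).
\]
The sum bounds the time used so far. A success pays for its time by lowering the scale or, at the minimal scale, by lowering $r$. Precisely, writing $\ell=\ell_j$,
\[
Z_{j+1}-Z_j\le\begin{cases}
-3\ell-\ell^2/(2L)&\text{after a success with }\ell>L,\\
-3L+L&\text{after a success with }\ell=L,\\
3\ell+31\ell^2/L&\text{after a failure.}
\end{cases}
\]
So with $u=\ell^2/(Lm^2)$, the increment of $Z/m^2$ is at most $-u/2$ after a success and at most $34u$ after a failure. On $\{j<J\}$ we have $u\le1$, and
\[
\E\big[e^{(Z_{j+1}-Z_j)/m^2}\mid\cF_{t_j}\big]\le(1-\eta)e^{-u/2}+\eta e^{34u}\le1 .
\]
The last inequality holds at $u=0$, at $u=1$ by \eqref{E:eta}, and in between by convexity. Thus $\exp(Z_{j\wedge J}/m^2)$ is a supermartingale, and Markov's inequality gives
\begin{equation}\label{E:super}
\P\big[Z_{N\wedge J}-Z_{i\wedge J}>m^3\text{ for some }i\le N\big]\le(N+1)e^{-m}.
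\end{equation}

\emph{Step 3: conclusion.} For large $N$, with probability at least $1-N^{-d-2}$ neither of the events in \eqref{E:scales} and \eqref{E:super} occurs. Assume this. Since $Z_j\ge jL\ge 2j$,
\[
2(N\wedge J)\le Z_0+m^3\le N+2L+m^3<2N .
\]
So $J<N$. It follows that $\ell_J\le m$, hence $r(t_J)\le\rho$ and $\tau_x\le t_J$.

The bound \eqref{E:cone} is trivial for $s\ge\tau_x$. If $s<\tau_x$, then $r(s)>m^4$, and $s\in[t_i,t_{i+1})$ for some $i<J$. Since $r(t_i)\le r(s)+3m$,
\[
\frac{\tau_x-s}{L}\le\frac1L\sum_{j=i}^{J-1}\ell_j^2\le Z_J-Z_i+r(t_i)+\frac{2\ell_i^2}{L}\le m^3+r(s)+3m+m^2\le2r(s).
\]
This is \eqref{E:cone} with $\kappa=2L$.
\end{proof}

\subsection{Infected particles behind the front}

\begin{proposition}\label{P:dense}
There is a constant $M\ge1$ such that for all large $N$, with $T=MN$, the following event $\cD_N\in\cF_{\kappa N}$ has probability at least $1-CN^{-2}$: at time $\kappa N$, every cube $D(y,2h(T))$ with $y\in D(0,N/2)$ contains at least $T^{d/2-1/8}$ infected particles.
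\end{proposition}

\begin{proof}
Let $\Gamma=\lceil4\rho\rceil\Z^d\cap D(0,N)$. With probability at least $1-CN^{-2}$, the event $\cG_N$ occurs and \eqref{E:cone} holds for every $x\in\Gamma$. We show that this implies $\cD_N$.

Taking $s=0$ in \eqref{E:cone} gives $\tau_x\le\kappa N$. For each $x\in\Gamma$, choose a particle $a_x\in\bI_{\tau_x}$ that is in $D(x,\rho)$ at time $\tau_x$. These particles all satisfy \eqref{E:diffusive}.

We claim that they are distinct. Suppose that $a_x=a_{x'}$ with $x\ne x'$ and $\tau_{x'}\le\tau_x$, and put $\Delta=|x-x'|\ge4\rho$. Since $r_x(\tau_{x'})\le\Delta+\rho$, the bound \eqref{E:cone} gives $\tau_x-\tau_{x'}\le2\kappa\Delta$. In this time the particle moves at least $\Delta-2\rho\ge\Delta/2$. So by \eqref{E:diffusive},
\[
\Delta/2\le A\sqrt{(2\kappa\Delta+\log N)\log N}.
\]
This forces $\Delta\le C\log N$, which contradicts $\Delta\ge4\rho$ for large $N$.

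By \eqref{E:diffusive} again, at time $\kappa N$ the particle $a_x$ is within distance $2A\sqrt{\kappa N\log N}$ of $x$. This is at most $h(T)$ if we take $M=1\vee(4A^2\kappa/\epsilon^2)$. Finally, for $y\in D(0,N/2)$ and large $N$,
\[
|\Gamma\cap D(y,h(T))|\ge\big(h(T)/\lceil4\rho\rceil\big)^d\ge cT^{d/2}N^{-1/10}\ge T^{d/2-1/8}.
\]
Each $x$ in this set contributes its own infected particle to $D(y,2h(T))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $T=MN$ and $\lambda=\kappa+M/\beta$, so that $\lambda N=\kappa N+T/\beta$. Call a path \emph{confined} if it stays in $D(0,N/2)$ during $[0,\lambda N]$. Let $\cK_N$ be the event that $\bS_{\lambda N}$ contains a confined path.

Condition on $\cF_{\kappa N}$ and suppose that $\cD_N$ holds. The processes $s\mapsto\oa(\kappa N+s/\beta)$, for $a\in\bI_{\kappa N}$, are independent rate-$1$ walks. For a fixed confined path $w$, apply Lemma~\ref{L:hit} to their starting points and to $Y(s)=w(\kappa N+s/\beta)$. It shows that the probability that all these particles miss $w$ during $[\kappa N,\lambda N]$ is at most $\exp(-cT^{1/4})$.

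By Proposition~\ref{P:poisson}, $\bS_{\kappa N}$ is conditionally independent of these walks and has intensity at most $\nu$. The confined paths have $\nu$-measure at most $\mu|D(0,N/2)|$. A first moment bound therefore gives
\[
\P[\cK_N]\le\P[\cD_N^c]+CN^d\exp(-cN^{1/4})\le CN^{-2}.
\]
By the Borel--Cantelli lemma, almost surely $\cG_N\cap\cK_N^c$ holds for all large $N$.

Now let $t$ be large and put $N=\lfloor t/\lambda\rfloor$. Suppose that some $a\in\bS_t$ has $|\oa(t)|\le N/4$. By \eqref{E:diffusive}, it stayed within distance $C\sqrt{N\log N}\le N/4$ of $\oa(t)$ throughout $[0,t]$. It is then a confined path in $\bS_{\lambda N}$, contradicting $\cK_N^c$. Hence
\[
\inf_{a\in\bS_t}|\oa(t)|\ge\frac N4\ge\frac{t}{5\lambda},
\]
which proves the theorem with $\gamma=1/(5\lambda)$. \qed

\section{Proof of Proposition~\ref{P:poisson}}\label{S:poisson}

Neither assertion is new. The process is constructed in~\cite{KS}, and the conditional law is an instance of the Markov property of Poisson processes at stopping sets; see, for example,~\cite{BL}. We include proofs for completeness. Both use the multivariate Mecke formula~\cite[Chapter 4]{LP}: for measurable $f\ge0$,
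\begin{equation}\label{E:mecke}
\E\sum_{\xi\subset\sP,\ |\xi|=n}f(\xi,\sP\setminus\xi)=\frac1{n!}\int\E f(\xi,\sP)\,\nu^n(d\xi).
\end{equation}

\textbf{Finiteness.} Only finitely many paths visit a finite set in bounded time. So the process can be built one infection time after another, and we need only check that these times do not accumulate.

Let $b=1\vee\beta$, and let $R$ be the number of sites visited by $W$ during $[0,bu]$. Choose $u>0$ so small that $\alpha=\mu\E[R(R-1)]<1$. For fixed $t$, join two sites by an edge if some path of $\sP$ visits both during $[t,t+bu]$. The expected number of edges at a site, counted once for each path producing them, is $\alpha$. The edges of a geodesic in this graph come from distinct paths. So by \eqref{E:mecke}, the expected number of geodesics of length $n$ from a given site is at most $\alpha^n$. Hence almost surely all components are finite.

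Suppose that $\bI_t$ is finite. Let $V$ be the union of the finitely many components that its particles visit during $[t,t+u]$. A particle of $\bS_t$ stays in a single component during this period, whenever it is infected. So every infection in the period takes place in the finite set $V$, and $\bI_{t+u}$ is finite. Now induct over $t=0,u,2u,\dots$.

\textbf{The conditional law.} We regard $\tau$ as a stopping rule applied to the history. For a finite set of paths $\xi$, run the SI process with only the particles $\xi\cup\{a_0\}$, and stop it by this rule. Say that $\xi$ is \emph{complete} if all its particles are then infected, and let $U(\xi)$ be the set $U_\tau$ for this finite system.

Let $\xi^*=\bI_\tau\setminus\{a_0\}$ in the full system. Adding or deleting paths that avoid the infection up to time $\tau$ changes neither $\tau$ nor the history at that time. Therefore, for finite $\xi\subset\sP$,
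\[
\xi^*=\xi\quad\Longleftrightarrow\quad\xi\text{ is complete and }\sP\setminus\xi\subset U(\xi).
\]
For a fixed set of paths $U$ and measurable $G\ge0$, the independence of $\sP\cap U$ and $\sP\setminus U$ gives $\E[G(\sP);\,\sP\subset U]=e^{-\nu(U^c)}\E G(\sP\cap U)$. So \eqref{E:mecke} shows that for measurable $F,G\ge0$,
\begin{multline*}
\E\big[F(a_0,\xi^*)\,G(\bS_\tau)\big]\\
=\sum_{n\ge0}\frac1{n!}\iint\mathbf 1(\xi\text{ complete})\,e^{-\nu(U(\xi)^c)}\,F(a_0,\xi)\;\E G\big(\sP\cap U(\xi)\big)\;\nu^n(d\xi)\,\sW_0(da_0).
\end{multline*}
This identity says that given the entire paths $(a_0,\xi^*)$, the set $\bS_\tau$ is Poisson with intensity $\nu|_{U_\tau}$. As $U_\tau$ is determined by $\cF_\tau$, this proves (ii).

Taking $G=1$ shows that $(a_0,\xi^*)$ is distributed as a mixture of finite systems, weighted by $\mathbf 1(\xi\text{ complete})\,e^{-\nu(U(\xi)^c)}$. Each finite system is a Markov chain, and the weight depends only on its evolution up to time $\tau$. The strong Markov property of these chains gives (i). \qed

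\end{document}
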